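\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GA}{GA}
\DeclareMathOperator{\diag}{diag}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\mca}[1]{\mathcal{#1}}

\title{Existence and parameter rigidity of actions of solvable Lie groups on products with spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a connected simply connected solvable Lie group. We prove an existence theorem and a rigidity theorem for actions of $S$ on closed manifolds.

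First, there is a constant $c$, depending only on $S$, such that $S$ acts freely, smoothly and preserving a volume on $V\times\bb{S}^q$ for every $q\geq c$ and every closed connected manifold $V$ with $\chi(V)=0$. For even $q$ and $S\neq1$ the condition on $V$ is necessary. In particular $S$ acts freely on $\bb{S}^1\times\bb{S}^q$ and on $\bb{S}^3\times\bb{S}^q$. We also determine the spheres on which the affine group of the line acts locally freely.

Secondly, let $G=KAN$ be an Iwasawa decomposition of a split simple Lie group of rank at least $2$. We prove that $AN$ has parameter rigid actions on all these manifolds $V\times\bb{S}^q$. So parameter rigidity, proved by Maruhashi for $\Gamma\backslash G\curvearrowleft AN$, puts no restriction on the fundamental group. The actions have an infinite dimensional space of first integrals, which answers a question of Maruhashi.
\end{abstract}

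\tableofcontents

\section*{}
There are two parts. Sections \ref{intro1} to \ref{affine} construct actions, and their results are stated in Section \ref{intro1}. Sections \ref{intro2} to \ref{regularity} show that some of these actions are parameter rigid, and Section \ref{intro2} introduces that part.

\section{Free actions of solvable Lie groups on $V\times\bb{S}^q$}\label{intro1}
Let $S$ be a connected simply connected solvable Lie group. An action $M\curvearrowleft S$ is {\em locally free} if its isotropy groups are discrete, and {\em free} if they are trivial. Manifolds, maps and actions are $C^\infty$ unless we say otherwise, and a {\em volume} is a positive $C^\infty$ density. We write $\bb{S}^q$ for the sphere and $D^q$ for the closed disk.

The basic examples are the homogeneous actions $\Gamma\backslash G\curvearrowleft S$, where $S\subset G$ and $\Gamma$ is a cocompact lattice in $G$. A long term aim of the theory is to classify the locally free actions of a given group (see Asaoka \cite{A}). The first question is which closed manifolds carry one.

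In codimension one there are very few. Lima \cite{L} proved that $\bb{R}^2$ does not act locally freely on $\bb{S}^3$, and Rosenberg, Roussarie and Weil \cite{RRW} proved that the closed orientable $3$-manifolds on which it does are torus bundles. For the group $\GA$ of orientation preserving affine maps of $\bb{R}$ one has the following.

\begin{thm}[Ghys \cite{Gh}]\label{ghys}
A volume preserving locally free action of $\GA$ on a closed $3$-manifold is $C^\infty$ conjugate to a homogeneous action.
\end{thm}

Asaoka \cite{A2} treated the actions without invariant volume, and Arosemena Serrato \cite{AS} has classified the codimension one actions of higher rank simple groups. For other existence results and obstructions see Hirsch \cite{Hi}.

For a group such as the upper triangular matrices, every locally free action has hyperbolic dynamics along its orbits, and one might expect the topology of $M$ to be restricted in every codimension. Our first theorem says that after multiplication by a disk of fixed dimension the Euler characteristic is the only obstruction.

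\begin{thm}\label{exist}
Let $S$ be a connected simply connected solvable Lie group. There is a constant $c=c(S)$ such that the following hold for all $q\geq c$:
\begin{enumerate}
\item If $W$ is a compact connected manifold with $\chi(W)=0$, then $W\times D^q$ (with corners rounded) admits a free volume preserving action of $S$.
\item If $V$ is a closed connected manifold with $\chi(V)=0$, then $V\times\bb{S}^q$ admits a free volume preserving action of $S$.
\end{enumerate}
\end{thm}

If $S\neq1$, a locally free action gives a nowhere zero vector field tangent to the boundary. So the condition on the Euler characteristic is necessary in 1, and in 2 when $q$ is even. Note that $c$ does not depend on the dimension of $V$. For example, $S$ acts freely on $\bb{S}^p\times\bb{S}^q$ for all odd $p$ and all $q\geq c$. Taking $\dim V=5$, we get free actions on closed manifolds of one fixed dimension with any finitely presented fundamental group.

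\begin{cor}\label{semisimple}
Let $G=KAN$ be an Iwasawa decomposition of a connected semisimple Lie group with finite center. Let $X=V\times\bb{S}^q$, where $V$ is closed and connected, $\chi(V)=0$ and $q\geq c(AN)$. Then:
\begin{enumerate}
\item $X$ has a foliation, with a smooth Riemannian metric along the leaves, all of whose leaves are isometric to $G/K$.
\item The action of $K$ on $X\times K$ by right multiplication extends to a free action of $G$.
\end{enumerate}
\end{cor}

\begin{proof}
The orbits of a free action of $AN\simeq G/K$ give 1. For 2, let $G$ act by right multiplication on the quotient of $X\times G$ by the relations $(xs,g)\sim(x,sg)$, $s\in AN$. This action is free, and the quotient is $X\times K$ because $G=ANK$.
\end{proof}

Theorem \ref{exist} is proved in Sections \ref{reduction} and \ref{gluing}. We start from one homogeneous action on a closed manifold $\Lambda$ and proceed in three steps.
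\begin{enumerate}
\item Gluing along arbitrary embeddings.\\
An action can be switched off along a path of endomorphisms of the acting group. Near a copy of $\Lambda$ in an extra disk factor we can therefore exchange one action for another, and so make any given embedding equivariant. This is Proposition \ref{chain}.
\item From $\Lambda$ to a circle.\\
The mapping torus of a null homotopic self map of $\Lambda$ is homotopy equivalent to $\bb{S}^1$. With Step 1 this gives an action on $\bb{S}^1\times D^l$.
\item From the circle to $W$.\\
We use a round handle decomposition of $W$. Attaching the handles one at a time would cost one disk factor for each handle. We arrange them in a telescope, which needs only two applications of Step 1.
\end{enumerate}

Several of these ideas have precedents. Switching off triangular groups by contracting endomorphisms goes back to Epstein and Thurston \cite{ET}, and Maruhashi \cite{Ma3} deforms actions by automorphisms which are constant along the orbits. Local actions which commute on overlaps are familiar from graph manifolds and from the F-structures of Cheeger and Gromov \cite{CG}. Step 2 is a form of Mather's mapping torus trick \cite{Mat}, and the telescope imitates Heller's criterion \cite{He} for equality in a Grothendieck group.

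For odd $q$ we do not treat the case $\chi(V)\neq0$. It includes the spheres, where the theorem of Adams \cite{Ad} is a further obstruction, and we do not know whether every $S$ acts locally freely on some sphere. For $\GA$ we have a complete answer, which should be compared with Theorem \ref{ghys}.

\begin{thm}\label{spheres}
The group $\GA$ acts locally freely on $\bb{S}^n$ if and only if $n\equiv3\pmod4$ and $n\neq3$. In these dimensions the action can be taken to preserve a volume.
\end{thm}

\section{Preliminaries}\label{prelim}
An {\em action} of a Lie algebra $\mf{b}$ on a manifold $M$ is a homomorphism from $\mf{b}$ to the vector fields on $M$ tangent to $\partial M$. If $M$ is compact, it integrates to a right action of the simply connected group with Lie algebra $\mf{b}$.

\subsection{Models}
A {\em model} consists of:
\begin{itemize}
\item a finite dimensional graded real Lie algebra $\mf{b}=\mf{b}_0\oplus\mf{b}_1\oplus\cdots$ with $\mf{b}_0$ abelian
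\item a closed connected parallelizable manifold $\Lambda$ of dimension $d\geq1$
\item an action $\lambda$ of $\mf{b}$ on $\Lambda$ preserving a volume $\mu_\Lambda$.
\end{itemize}
Let $\Psi_{\sigma,t}\colon\mf{b}\to\mf{b}$ be multiplication by $\sigma$ on $\mf{b}_0$ and by $t^i$ on $\mf{b}_i$ for $i\geq1$. The set
\begin{equation*}
\mca{E}=\left\{\Psi_{\sigma,t}\mid\sigma,t\in[0,1],\ \text{$\sigma=1$ or $t=0$}\right\}
\end{equation*}
consists of Lie algebra endomorphisms and is closed under composition. Fix a smooth path $\Phi_t\in\mca{E}$, $0\leq t\leq1$, with $\Phi_0=0$ and $\Phi_1=\id$.

The {\em Iwasawa model} of a connected noncompact simple Lie group $G=KAN$ with finite center is the following. We take $\mf{b}=\mf{an}$, graded by the height of the restricted roots. We let it act by right multiplication on $\Lambda=\Gamma\backslash G$, where $\Gamma$ is a cocompact lattice, which exists by Borel \cite{B}. Theorem \ref{exist} uses another model.

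\begin{lem}\label{model}
For every connected simply connected solvable Lie group $S$ there is a model with $\mf{s}\subset\mf{b}$ such that the resulting action $\Lambda\curvearrowleft S$ is free.
\end{lem}

\begin{proof}
By the theorems of Ado and Lie there is a homomorphism $\psi_0$, with injective differential, from $S$ to the upper triangular matrices in some $\GL(k,\bb{C})$. It maps $[S,S]$ to unipotent matrices. It is injective on $[S,S]$, because the exponential map of $[S,S]$ is surjective and the exponential of a nonzero nilpotent matrix is not $1$. Let $\chi_1,\ldots,\chi_p\colon S\to\bb{R}$ be homomorphisms whose common kernel is $[S,S]$.

Put $m=k+2p+1$ and take a cocompact lattice $\Gamma$ in $\SL(m,\bb{C})$. Let $L$ be the countable set of numbers $\log\lvert z\rvert$, where $z$ is an eigenvalue of an element of $\Gamma$. Choose $\theta\in\bb{R}$ which is not a quotient of two elements of $L$, and define
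\begin{equation*}
\psi(s)=\diag\left(\psi_0(s),e^{\chi_1(s)},e^{\theta\chi_1(s)},\ldots,e^{\chi_p(s)},e^{\theta\chi_p(s)},*\right),
\end{equation*}
where the last entry makes the determinant $1$.

Suppose $\psi(s)$ is conjugate to an element of $\Gamma$. Then $\chi_i(s)$ and $\theta\chi_i(s)$ are in $L$, so $\chi_i(s)=0$ for all $i$. Hence $s\in[S,S]$ and $\psi(s)$ is unipotent. Elements of a cocompact lattice in $\SL(m,\bb{C})$ are semisimple, so $\psi(s)=1$ and $s=1$. Thus $S$ acts freely on $\Lambda=\Gamma\backslash\SL(m,\bb{C})$. Take for $\mf{b}$ the upper triangular matrices of trace zero, graded by the distance from the diagonal.
\end{proof}

\subsection{Actions built from a model}
Fix a model. Let $\rho_1$, $\rho_2$ be actions of $\mf{b}$ on $M_1$, $M_2$. Let $t_1$, $t_2$ be functions from $M_1\times M_2\times Y$ to $[0,1]$ which are annihilated by the vector fields of both actions. Then
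\begin{equation}\label{damp}
Z\mapsto\rho_1\left(\Phi_{t_1}Z\right)+\rho_2\left(\Phi_{t_2}Z\right)
\end{equation}
is an action on $M_1\times M_2\times Y$. We denote it by $\rho_1\Phi_{t_1}+\rho_2\Phi_{t_2}$. It preserves every volume preserved by both $\rho_1$ and $\rho_2$.

An action of $\mf{b}$ on a manifold without boundary is a {\em $\Lambda$-action} if every point has an invariant open neighborhood $\Lambda^r\times Y$ on which the action is
\begin{equation}\label{chart}
Z\mapsto\sum_{i=1}^r\lambda^{(i)}\left(\Psi_i(y)Z\right),\qquad\Psi_1\equiv\id.
\end{equation}
Here $r\geq1$, $Y$ is an open subset of a Euclidean space, $\lambda^{(i)}$ is $\lambda$ on the $i$-th factor, and the $\Psi_i\colon Y\to\mca{E}$ are smooth. We call such a neighborhood a {\em chart}. The projection of a chart to its first factor is equivariant. Therefore, if a subalgebra $\mf{s}\subset\mf{b}$ gives a free or locally free action of $S$ on $\Lambda$, it does so for every $\Lambda$-action.

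A compact manifold $M$ is {\em good} if it has a volume preserving action of $\mf{b}$ such that:
\begin{itemize}
\item the restrictions to $\Int M$ and to $\partial M$ are $\Lambda$-actions
\item on some collar of $\partial M$ the action is the product of the action on $\partial M$ and the trivial action on an interval.
\end{itemize}
The collar coordinate is then invariant, so the volume induces an invariant volume on $\partial M$. By a convex combination we may assume that the volume too is a product near $\partial M$. The empty manifold counts as good.

Whenever corners occur below, the action near them is the product of a $\Lambda$-action on the corner and the trivial action on the normal coordinates. So they can be rounded equivariantly, and we do this without comment. The manifold $\Lambda$ is good, and the product of a good manifold with any compact manifold is good.

\subsection{Two facts from differential topology}
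A {\em round handle} of dimension $w$ and index $p$ is a copy of $\bb{S}^1\times D^p\times D^{w-p-1}$, attached along $\bb{S}^1\times\partial D^p\times D^{w-p-1}$.

\begin{thm}[Asimov \cite{As}]\label{asimov}
A compact connected manifold $W$ with $\dim W\geq4$ and $\chi(W)=0$ is obtained from the empty set by attaching finitely many round handles.
\end{thm}

For simple homotopy equivalences and their sum theorem we refer to Cohen \cite{C}.

\begin{lem}\label{scob}
Let $A$ and $B$ be compact connected manifolds of the same dimension, at least $3$. If an embedding $A\hookrightarrow\Int B$ is a simple homotopy equivalence, then $A\times D^3$ is diffeomorphic to $B\times D^3$.
\end{lem}

\begin{proof}
Put $A^\prime=A\times\frac12D^3$, $B^\prime=B\times D^3$ and $E=B^\prime\setminus\Int A^\prime$. The inclusions $\partial A^\prime\subset A^\prime$ and $\partial B^\prime\subset B^\prime$ are isomorphisms on $\pi_1$. By van Kampen's theorem so is $E\subset B^\prime$, and hence so are $\partial A^\prime\subset E$ and $\partial B^\prime\subset E$. By excision in the universal cover and the sum theorem, $\partial A^\prime\subset E$ is a simple homotopy equivalence. By duality $E$ is an $s$-cobordism. Since $\dim E\geq6$, it is a product.
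\end{proof}

\section{Reduction of the proof of Theorem \ref{exist} to Proposition \ref{chain}}\label{reduction}
Fix a model and put $e=2d+1$. The manifold $\Lambda$ embeds in $\bb{R}^e$. Its normal bundle is stably trivial and has rank greater than $d$, so it is trivial. Hence $\Lambda\times D^{n-d}$ embeds in $\Int D^n$ for every $n\geq e$.

Let $A_i$ and $C_i$ $(i\in\bb{Z}/m)$ be compact manifolds of the same dimension, and let
\begin{equation*}
f_i\colon C_i\to\Int A_i,\qquad g_i\colon C_i\to\Int A_{i+1}
\end{equation*}
be embeddings. Their {\em chain} is the manifold obtained from the disjoint union of the $A_i\times[0,1]$ and the $C_i\times[0,1]$ by the identifications
\begin{equation*}
(x,0)\sim\left(f_i(x),1\right),\quad(x,1)\sim\left(g_i(x),0\right)\qquad(x\in C_i).
\end{equation*}
When $C_m$ is empty we speak of the chain of $A_1\leftarrow C_1\to A_2\leftarrow\cdots\to A_m$.

\begin{prop}\label{chain}
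If all $A_i$ and $C_i$ are good and $T$ is their chain, then $T\times D^e$ is good.
\end{prop}

The embeddings are not assumed to be equivariant, and $e$ does not depend on $m$. We prove the proposition in Section \ref{gluing} and draw its consequences here.

\begin{lem}\label{circle}
The manifold $\bb{S}^1\times D^{2e}$ is good.
\end{lem}

\begin{proof}
Take $m=1$ and $A_1=C_1=\Lambda\times D^{e-d}$. Let $f_1$ shrink the second factor. Let $g_1$ be an orientation preserving embedding whose image lies in a ball in $\Int A_1$. The chain $T$ is an orientable manifold of dimension $e+1$. It is homotopy equivalent to the mapping torus of a constant map $\Lambda\to\Lambda$. This mapping torus is a cone on $\Lambda$ whose vertex is identified with a point of its base, so $T\simeq\bb{S}^1$.

A circle in $\Int T$ generating $\pi_1(T)$ has a neighborhood $\bb{S}^1\times D^e$. The inclusion of this neighborhood is a simple homotopy equivalence, since the Whitehead group of $\bb{Z}$ vanishes. As $e\geq3$, Lemma \ref{scob} gives $T\times D^e\cong\bb{S}^1\times D^{2e}$. Now apply Proposition \ref{chain}.
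\end{proof}

\begin{prop}\label{good}
If $W$ is a compact connected manifold with $\chi(W)=0$, then $W\times D^q$ is good for all $q\geq8d+10$.
\end{prop}

\begin{proof}
Since $8d+10=4e+6$, we may replace $W$ by $W\times D^4$ and prove that $W\times D^{4e+2}$ is good when $w=\dim W\geq4$. Theorem \ref{asimov} gives
\begin{equation*}
\varnothing=W_0\subset W_1\subset\cdots\subset W_m=W,
\end{equation*}
where $W_j$ is $W_{j-1}$ with one round handle attached, say of index $p$.

Enlarge this handle slightly to $H_j\cong\bb{S}^1\times D^{w-1}$, so that it overlaps $W_{j-1}$ in a collar of the attaching region. Let $O_j\cong\bb{S}^1\times\partial D^p\times D^{w-p}$ be the overlap, shrunk slightly so that it lies in the interiors of both $W_{j-1}$ and $H_j$. Up to simple homotopy equivalence $W_j=W_{j-1}\cup_{O_j}H_j$. Let $L_j$ be the chain of $W_{j-1}\leftarrow O_j\to H_j$. It contains a copy of $W_j\times D^1$ which realizes this equivalence. To see it, shrink $W_j$ slightly and thicken the graph of a function on $W_j$ which climbs from the level of $W_{j-1}$ to the level of $H_j$ inside $O_j$.

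{\em One stage.} Put $l=2e$ and $n=l+1+e$. Fix a ball $D^l\subset\Int\left(\Lambda\times D^{l-d}\right)$. By Lemma \ref{circle} the three manifolds in
\begin{equation*}
W_{j-1}\times\Lambda\times D^{l-d}\longleftarrow O_j\times D^l\longrightarrow H_j\times D^l
\end{equation*}
are good. Let $B_j$ be the product of their chain with $D^e$. It has dimension $w+n$, and it is good by Proposition \ref{chain}.

Put $C_j=W_j\times\Lambda\times D^{n-d}$, which is also good. The manifold $B_j$ contains $L_j\times D^l\times D^e$, and its first piece is a copy of $C_{j-1}$. After pushing into the interior we obtain embeddings
\begin{equation*}
\beta_j\colon W_j\times D^n\to\Int B_j,\qquad g_{j-1}\colon C_{j-1}\to\Int B_j.
\end{equation*}
Using an embedding $\Lambda\times D^{n-d}\subset D^n$, let $f_j\colon C_j\to\Int B_j$ be the restriction of $\beta_j$.

{\em The telescope.} Let $T_j$ be the chain of
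\begin{equation*}
B_1\xleftarrow{f_1}C_1\xrightarrow{g_1}B_2\xleftarrow{f_2}\cdots\xrightarrow{g_{j-1}}B_j.
\end{equation*}
We show by induction that $\beta_j$, regarded as a map $W_j\to T_j$, is a simple homotopy equivalence. This is clear for $j=1$, because $W_0$ is empty.

Up to simple homotopy equivalence, $B_j$ is $(W_{j-1}\times\Lambda)\cup_{O_j}H_j$ with $O_j\subset W_{j-1}\times\{*\}$, and $g_{j-1}$ is the inclusion of $W_{j-1}\times\Lambda$. So $T_j$ is the mapping cylinder of $f_{j-1}\colon W_{j-1}\times\Lambda\to T_{j-1}$, with $H_j$ attached to its free end. Collapsing the cylinder gives $T_{j-1}\cup_{O_j}H_j$, where $O_j$ is attached by the restriction of $f_{j-1}$ to $W_{j-1}\times\{*\}$. This restriction is homotopic to $\beta_{j-1}$. Under these identifications $\beta_j$ becomes
\begin{equation*}
\beta_{j-1}\cup\id\colon W_{j-1}\cup_{O_j}H_j\to T_{j-1}\cup_{O_j}H_j,
\end{equation*}
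which is a simple homotopy equivalence by the sum theorem.

Thus $\beta_m$ gives an embedding $W\times D^{n+1}\to\Int T_m$ which is a simple homotopy equivalence. By Lemma \ref{scob},
\begin{equation*}
T_m\times D^e\cong W\times D^{n+1+e}=W\times D^{4e+2}.
\end{equation*}
The left hand side is good by Proposition \ref{chain}.
\end{proof}

\begin{cor}\label{closed}
Let $V$ be a closed connected manifold with $\chi(V)=0$ and let $q\geq8d+10$. Then $V\times\bb{S}^q$ has a volume preserving $\Lambda$-action whose space of invariant $C^\infty$ functions is infinite dimensional.
\end{cor}

\begin{proof}
The manifold $R=V\times D^q$ is good, so $V\times\bb{S}^q=\partial(R\times D^1)$ has a volume preserving $\Lambda$-action. It contains a copy of $\partial R\times(0,1)$ on which the second coordinate is invariant. Compactly supported functions of this coordinate extend by zero to invariant functions.
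\end{proof}

Theorem \ref{exist} follows from Proposition \ref{good} and Corollary \ref{closed}, applied to the model of Lemma \ref{model}. We can take $c=8d+10$.

\section{Proof of Proposition \ref{chain}}\label{gluing}
Let $D_6\subset\bb{R}^{d+1}$ be the closed disk of radius $6$, with coordinate $y$. Fix two disjoint copies $U_1$, $U_2$ of $\Lambda\times D_6$ in $\Int D^e$ which differ by a translation. Fix orientation preserving embeddings $j_a\colon D^e\to U_a\cap\{\lvert y\rvert<1\}$ $(a=1,2)$ which differ by the same translation. Let $\nu$ be a volume on $D^e$ equal to $\mu_\Lambda\times dy$ on $U_1$ and on $U_2$. Then $j_1^*\nu=j_2^*\nu$.

If $C$ is good, with action $\rho_C$ and volume $\mu_C$, put $C^+=C\cup\left(\partial C\times[0,3]\right)$. We extend $\rho_C$ and $\mu_C$ to $C^+$ as products.

\begin{lem}\label{straighten}
Let $A$, $C$, $C^\prime$ be good manifolds of the same dimension, and let $f\colon C\to\Int A$ and $g\colon C^\prime\to\Int A$ be embeddings. Then $A\times D^e$ has an action and a volume, as in the definition of a good manifold, with the following property. Near the image of $f\times j_1$ they are $\rho_C$ and $\mu_C\times\nu$, and near the image of $g\times j_2$ they are $\rho_{C^\prime}$ and $\mu_{C^\prime}\times\nu$.
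\end{lem}

\begin{proof}
Outside $A\times(U_1\cup U_2)$ we use the given action $\rho_A$ of $A$ and the volume $\mu_A\times\nu$. We describe the construction on $A\times U_1=A\times\Lambda\times D_6$. The one on $A\times U_2$ is the same, with $g$ in place of $f$.

Extend $f$ to an embedding of $C^+$ in $\Int A$, and regard $C^+$ as a subset of $A$. Let $\tau\colon A\to[0,3]$ be $0$ on $C$, the collar coordinate on $\partial C\times[0,3]$, and $3$ elsewhere. Take a smooth function $\beta\colon\bb{R}\to[0,1]$ equal to $1$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. Define smooth functions
\begin{align*}
t_A&=1-\beta\left(\lvert y\rvert-4\right),\\
t_\Lambda&=\beta\left(\lvert y\rvert-5\right)\bigl(1-\beta\left(\lvert y\rvert-1\right)\beta(\tau-1)\bigr),\\
t_C&=\beta\left(\lvert y\rvert-2\right)\beta(\tau-2),
\end{align*}
and put
\begin{equation*}
\rho=\rho_A\Phi_{t_A}+\lambda\Phi_{t_\Lambda}+\rho_C\Phi_{t_C}.
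\end{equation*}
The last term is extended by zero outside $C^+$. As $\lvert y\rvert$ decreases from $6$, we switch on $\lambda$, switch off $\rho_A$, switch on $\rho_C$ over $C$, and finally switch off $\lambda$ over $C$.

On $\{\lvert y\rvert>3\}$ the last term vanishes and the coefficients depend only on $y$. On $\{\lvert y\rvert<4\}$ the first term vanishes and the coefficients depend only on $y$ and $\tau$, which are invariant under $\lambda$ and $\rho_C$. On both sets $\rho$ has the form \eqref{damp}, so it is an action. It equals $\rho_A$ near $\lvert y\rvert=6$. It equals $\rho_C$ on $\{\lvert y\rvert<\frac43,\ \tau<\frac43\}$, which is a neighborhood of the image of $f\times j_1$.

The interiors of the sets $\{t_A=1\}$, $\{t_\Lambda=1\}$ and $\{t_C=1\}$ cover $A\times U_1$. We get charts for $\rho$ by multiplying a chart for $\rho_A$, a chart for $\rho_C$, or a coordinate ball outside the support of $t_C$, by $\Lambda$ and a small ball in $D_6$. On the collar of $C^+$ we use product charts, so that $\tau$ is a function on the factor $Y$. These charts have the form \eqref{chart}, because $\mca{E}$ is closed under composition. Near $\partial A$ the function $\tau$ is constant, so $\rho$ is a product there, and the same charts serve for the boundary.

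Finally let $\mu^\prime$ be a volume on $A$ which equals $\mu_C$ on $C^+$. On $A\times U_1$ use the volume
\begin{equation*}
\Bigl(\beta\left(\lvert y\rvert-3\right)\mu^\prime+\bigl(1-\beta\left(\lvert y\rvert-3\right)\bigr)\mu_A\Bigr)\times\nu.
\end{equation*}
It is invariant under $\lambda$. It equals $\mu_A\times\nu$ where $t_A\neq0$ and $\mu_C\times\nu$ where $t_C\neq0$. Hence it is invariant under $\rho$.
\end{proof}

Now let $T$ be as in Proposition \ref{chain}. Apply Lemma \ref{straighten} to $A_i$ and the embeddings $f_i$ and $g_{i-1}$. Let $T^\prime$ be the chain of the manifolds $A_i\times D^e$ and $C_i\times D^e$, with the embeddings $f_i\times j_1$ and $g_i\times j_2$. These embeddings are equivariant. Both pull back the volume to $\mu_{C_i}\times j_1^*\nu$. So the actions and volumes on the pieces, extended as products along $[0,1]$, fit together, and they have the required form near the corners. Thus $T^\prime$ is good.

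It remains to identify $T^\prime$. Choose an isotopy $k_t\colon D^e\to\Int D^e$ with $k_t=j_2$ near $t=0$ and $k_t=j_1$ near $t=1$. Map $T\times D^e$ into $T^\prime$ by $(x,t,z)\mapsto\left(x,k_t(z),t\right)$ on the pieces $A_i\times[0,1]\times D^e$, and by the identity on the other pieces. This is an embedding. The manifold $T^\prime$ is obtained from its image by adding collars along the parts $A_i\times[0,1]\times\partial D^e$ of the boundary. Therefore $T^\prime\cong T\times D^e$, and Proposition \ref{chain} is proved.

\section{The affine group on spheres---proof of Theorem \ref{spheres}}\label{affine}
If $n\not\equiv3\pmod4$, then $\bb{S}^n$ does not have two pointwise independent vector fields \cite{Ad}. A locally free action of $\GA$ on $\bb{S}^3$ would have a compact orbit by Novikov's theorem \cite{N}. This is impossible, since $\GA$ is not unimodular and so has no lattice.

For the converse let $\Lambda$ be the Brieskorn homology sphere $\Sigma(2,5,7)$. By Milnor \cite{Mi} it is a quotient $\Gamma\backslash\widetilde{\SL}(2,\bb{R})$. Right multiplication by $AN\cong\GA$ is locally free and preserves a volume, so it gives a model $(\mf{an},\Lambda,\lambda)$. By Akbulut and Kirby \cite{AK}, $\Lambda$ bounds a contractible $4$-manifold $P$ with handles of index at most $2$.

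On a collar of $\partial P$ take the action $\lambda\Phi_t$, where $t$ is a function of the collar coordinate equal to $1$ near $\partial P$ and to $0$ near the inner end. Extend it by zero to $P$. It preserves a volume. For $j\geq2$ consider the diagonal action on $P^j$. It is a product near the boundary and the corners. It is locally free on $\partial(P^j)$, because there at least one coordinate lies in $\partial P$.

The manifold $P^j$ is contractible and has dimension $4j\geq8$. It has a spine of codimension at least $4$, so its boundary is simply connected. By the $h$-cobordism theorem $P^j\cong D^{4j}$. Hence $\GA$ acts locally freely on $\bb{S}^{4j-1}$, preserving a volume.

\section{Parameter rigid actions with first integrals}\label{intro2}
We now turn to rigidity. Let $M\stackrel{\rho_0}{\curvearrowleft}S$ be a locally free action on a closed manifold, with orbit foliation $\mca{F}$. It is {\em parameter rigid} if, for every locally free action $M\stackrel{\rho}{\curvearrowleft}S$ with the same orbits, there are $\Theta\in\Aut(S)$ and a diffeomorphism $F$ of $M$ such that:
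\begin{itemize}
\item $F\left(\rho_0(x,s)\right)=\rho\left(F(x),\Theta(s)\right)$ for all $x$ and $s$
\item $F$ maps each leaf into itself, and is homotopic to the identity through smooth maps with this property.
\end{itemize}
We write $H^0(\mca{F})$ for the space of {\em first integrals}, that is, of $C^\infty$ functions constant on the leaves.

Maruhashi \cite{Ma2, Ma3} proved parameter rigidity for a number of homogeneous actions. The following are two results of \cite{Ma3}, the first in the case of simple groups.

\begin{thm}[Maruhashi \cite{Ma3}]\label{homog}
Let $G=KAN$ be a connected simple Lie group with finite center and real rank at least $2$, and let $\Gamma$ be a cocompact lattice. Then $\Gamma\backslash G\curvearrowleft AN$ is parameter rigid.
\end{thm}

\begin{thm}[Maruhashi \cite{Ma3}]\label{h0}
Suppose that the exponential map of $S$ is a diffeomorphism and that $\mf{s}$ has an outer derivation. Then every parameter rigid action of $S$ has only constant first integrals.
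\end{thm}

He asks there whether either assumption in Theorem \ref{h0} can be removed. We show that the second cannot, and that parameter rigid actions of the groups in Theorem \ref{homog} can be very far from homogeneous.

\begin{thm}\label{rigid}
Let $G=KAN$ be a connected split simple Lie group with finite center and rank at least $2$, for example $\SL(n,\bb{R})$ with $n\geq3$. Let $V$ be a closed connected manifold with $\chi(V)=0$, and let $q\geq8\dim G+10$. Then $V\times\bb{S}^q$ admits a volume preserving, locally free, parameter rigid action of $AN$. Its space $H^0(\mca{F})$ is infinite dimensional.
\end{thm}

For instance, the group of upper triangular matrices in $\SL(3,\bb{R})$ with positive diagonal has parameter rigid actions on $\bb{S}^1\times\bb{S}^{74}$ and on $\bb{S}^3\times\bb{S}^{74}$. Together with Theorem \ref{h0} we get a dichotomy.

\begin{cor}
Let $G$ be as in Theorem \ref{homog}. The group $AN$ has a parameter rigid action on a closed connected manifold with a nonconstant first integral if and only if $G$ is split.
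\end{cor}

\begin{proof}
Suppose $G$ is not split. Then there is a nonzero $Z\in\mf{k}$ centralizing $\mf{a}$, and $\ad Z$ restricts to a derivation of $\mf{an}$. This derivation is nonzero, for otherwise $Z$ would centralize $\mf{n}$ and its image under the Cartan involution, which generate $\mf{g}$. It is semisimple with purely imaginary eigenvalues, while inner derivations of $\mf{an}$ have real eigenvalues. So it is outer and Theorem \ref{h0} applies. The split case is Theorem \ref{rigid}.
\end{proof}

For the rest of the paper $G$ is as in Theorem \ref{rigid}, $S=AN$, and we write $xs=\rho_0(x,s)$. If $\rho$ is a locally free action with the same orbits as $\rho_0$, there is a unique smooth map $a_\rho\colon M\times S\to S$ with $xs=\rho\left(x,a_\rho(x,s)\right)$ and $a_\rho(x,1)=1$. It satisfies
\begin{equation}\label{cocycle}
a_\rho(x,ss^\prime)=a_\rho(x,s)\,a_\rho(xs,s^\prime).
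\end{equation}
Theorem \ref{rigid} rests on two propositions. The first applies to every volume preserving action.

\begin{prop}\label{continuous}
Let $\rho_0$ be a volume preserving locally free action of $S$ on a closed connected manifold $M$, and let $\rho$ be a locally free action with the same orbits. Then there are $\Theta\in\Aut(S)$ and a continuous map $b\colon M\to S$ such that
\begin{equation}\label{coboundary}
a_\rho(x,s)=b(x)\,\Theta(s)\,b(xs)^{-1}.
\end{equation}
\end{prop}

\begin{prop}\label{smooth}
Let $\rho_0$ be a $\Lambda$-action on a closed manifold $M$, for the Iwasawa model of $G$. If $b\colon M\to S$ is continuous and $(x,s)\mapsto b(x)\,s\,b(xs)^{-1}$ is smooth, then $b$ is smooth.
\end{prop}

The use of quasiisometric rigidity in Proposition \ref{continuous} follows \cite{Ma3} and, for foliations, Pansu and Zimmer \cite{PZ}. The proof of Proposition \ref{smooth} uses the regularity method of Katok and Spatzier \cite{KS}, which Kanai \cite{Ka} applied to twisted cocycles. We do not use vanishing of cohomology.

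\begin{proof}[Proof of Theorem \ref{rigid}]
Let $\rho_0$ be the action on $M=V\times\bb{S}^q$ given by Corollary \ref{closed} for the Iwasawa model, and let $\rho$ have the same orbits. Take $\Theta$ and $b$ from Proposition \ref{continuous}. Proposition \ref{smooth}, applied to $\Theta^{-1}\circ b$, shows that $b$ is smooth.

Put $F(x)=\rho\left(x,b(x)\right)$. By \eqref{coboundary},
\begin{equation*}
F(xs)=\rho\left(x,a_\rho(x,s)b(xs)\right)=\rho\left(x,b(x)\Theta(s)\right)=\rho\left(F(x),\Theta(s)\right).
\end{equation*}
Since $S$ is contractible, $F$ is homotopic to the identity through smooth maps preserving each leaf. The differential of $F$ is invertible on $T\mca{F}$ by the last identity. On $T_xM/T_x\mca{F}$ it agrees with the differential of the diffeomorphism $\rho(\,\cdot\,,s_0)$, where $s_0=b(x)$. So $F$ is a covering map. Being homotopic to the identity, it is a diffeomorphism.
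\end{proof}

\section{The continuous solution---proof of Proposition \ref{continuous}}\label{cont}
Identify $S$ with the symmetric space $G/K$ by $s\mapsto sK$. The isometry group of $G/K$ is $\Aut(\mf{g})$. We regard $S$ as a subgroup of it, acting by left translations. An isometry at bounded distance from the identity is the identity.

\begin{thm}[Kleiner--Leeb {\cite[Theorem 1.1.3]{KL}}]\label{kl}
For every $L\geq1$ there is $R>0$ such that every $L$-biLipschitz map of $G/K$ onto itself is within distance $R$ of an isometry.
\end{thm}

The theorem in \cite{KL} gives a homothety. A homothety of $G/K$ onto itself is an isometry, since it preserves the minimum of the sectional curvature.

Put $q_x=a_\rho(x,\cdot)\colon S\to S$. In the left invariant trivialization, the differential of $q_x$ at $s$ is the matrix comparing the frames of $T_{xs}\mca{F}$ given by $\rho_0$ and $\rho$. By compactness it is uniformly bounded, with uniformly bounded inverse. So $q_x$ is a covering map, hence a diffeomorphism, and it is $L$-biLipschitz with $L$ independent of $x$. Let $g(x)$ be the unique isometry within distance $R$ of $q_x$.

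The map $g\colon M\to\Aut(\mf{g})$ is continuous. Indeed, if $x_i\to x$, then the $g(x_i)$ stay in a compact set, and every limit point is within distance $R$ of $q_x$. By \eqref{cocycle} and uniqueness,
\begin{equation}\label{equiv}
g(x)\,s=a_\rho(x,s)\,g(xs).
\end{equation}

Since $G$ is split, $\mf{s}$ is a minimal parabolic subalgebra. Let $\mca{B}$ be the flag manifold of all minimal parabolic subalgebras, and define $\xi\colon M\to\mca{B}$ by $\xi(x)=g(x)^{-1}\mf{s}$. By \eqref{equiv} we have $\xi(xs)=\Ad(s^{-1})\xi(x)$. So $\xi$ pushes the invariant volume forward to a finite $S$-invariant measure on $\mca{B}$.

By the Bruhat decomposition, every orbit of a regular element of $A$ on $\mca{B}$ converges to one of finitely many fixed points. By Poincar\'e recurrence the measure is supported on these points. As $S$ is connected, each point of the support is fixed by $S$, and the only such point is $\mf{s}$. The volume has full support and $\xi$ is continuous, so $\xi\equiv\mf{s}$.

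Thus $g$ takes values in the stabilizer of $\mf{s}$ in $\Aut(\mf{g})$. Since $\mf{s}$ is its own normalizer, the identity component of this stabilizer is $S$. As $M$ is connected, $g(x)=b(x)g_0$ with $g_0$ constant and $b\colon M\to S$ continuous. Now \eqref{equiv} is \eqref{coboundary}, with $\Theta(s)=g_0sg_0^{-1}$.

\section{Regularity---proof of Proposition \ref{smooth}}\label{regularity}
Let $\Sigma$ be the root system of $(\mf{g},\mf{a})$. It is reduced and irreducible, of rank at least $2$. Let $E_\beta$ span the root space $\mf{g}_\beta$, which has dimension $1$. We need the following special case of a theorem on subelliptic regularity.

\begin{thm}[Katok--Spatzier {\cite[Theorem 2.1]{KS}}]\label{ks}
Let $Z_1,\ldots,Z_k$ be pointwise independent smooth vector fields which, together with the brackets $[Z_i,Z_j]$, span every tangent space. If $u$ is continuous and $Z_i^pu$ exists and is continuous for all $i$ and $p$, then $u$ is smooth.
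\end{thm}

\begin{lem}\label{scalar}
Let $\rho_0$ be as in Proposition \ref{smooth}, let $\alpha\in\Sigma$, and let $u,h\colon M\to\bb{R}$ be continuous. Suppose that for every $a=\exp H\in A$ there are smooth functions $f_a$ and $\ell_a$ such that
\begin{equation*}
u(x)=f_a(x)+e^{\ell_a(x)}u(xa),\qquad\ell_a(x)=\alpha(H)+h(x)-h(xa).
\end{equation*}
Then $u$ is smooth.
\end{lem}

\begin{proof}
We work in a chart $\Lambda^r\times Y$, where $\Lambda=\Gamma\backslash G$. There $a=\exp H$ acts by
\begin{equation*}
R_a(z_1,\ldots,z_r,y)=\bigl(z_1\exp\left(\sigma_1(y)H\right),\ldots,z_r\exp\left(\sigma_r(y)H\right),y\bigr)
\end{equation*}
with smooth functions $\sigma_j\colon Y\to[0,1]$. Consider the following vector fields $Z$:
\begin{enumerate}
\item the coordinate vector fields of $Y$
\item the left invariant vector fields on each factor $\Lambda$ given by a basis of $\mf{a}$
\item the left invariant vector fields $E_\beta$ on each factor $\Lambda$, for $\beta\in\Sigma\setminus\{\alpha\}$.
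\end{enumerate}
There is a root $\beta\neq\pm\alpha$ whose inner product with $\alpha$ is positive. Then $\alpha-\beta$ is a root, and $[E_\beta,E_{\alpha-\beta}]$ is a nonzero multiple of $E_\alpha$. So these vector fields satisfy the assumption of Theorem \ref{ks}.

Fix one of them, $Z$. Choose $H$ with $\alpha(H)<0$. In case 3 we also require $\beta(H)\geq0$, which is possible because $\beta$ is not a positive multiple of $\alpha$. We claim that for every smooth function $\phi$ and every $p$,
\begin{equation}\label{growth}
\left\lvert Z^p\left(\phi\circ R_a^i\right)\right\rvert\leq C(1+i)^p\qquad(i\geq0)
\end{equation}
over compact subsets of $Y$, with $C$ independent of $i$. In case 2, $Z$ commutes with $R_a$. In case 3, on the $j$-th factor,
\begin{equation*}
Z^p\left(\phi\circ R_a^i\right)=e^{-pi\sigma_j(y)\beta(H)}\left(Z^p\phi\right)\circ R_a^i.
\end{equation*}
In case 1, writing $H^{(j)}$ for $H$ on the $j$-th factor,
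\begin{equation*}
Z^p\left(\phi\circ R_a^i\right)=\left(\Bigl(Z+i\sum_j(Z\sigma_j)H^{(j)}\Bigr)^p\phi\right)\circ R_a^i.
\end{equation*}
This proves \eqref{growth}.

Put $L_i=\sum_{k<i}\ell_a\circ R_a^k$. Then $L_i=i\alpha(H)+h-h\circ R_a^i$, so $e^{L_i}$ decays exponentially and uniformly. Iterating the equation for $u$ gives
\begin{equation*}
u=\sum_{i\geq0}e^{L_i}\left(f_a\circ R_a^i\right).
\end{equation*}
By \eqref{growth}, the $p$-th derivative along $Z$ of the $i$-th term is bounded by $e^{L_i}$ times a polynomial in $i$. Hence the series can be differentiated term by term along $Z$ any number of times, with locally uniform convergence. Theorem \ref{ks} shows that $u$ is smooth.
\end{proof}

We now prove Proposition \ref{smooth}. Put $\kappa(x,s)=b(x)\,s\,b(xs)^{-1}$, so that
\begin{equation}\label{transfer}
b(x)\,s=\kappa(x,s)\,b(xs)
\end{equation}
and $\kappa$ is smooth.

First we show that $b$ is smooth modulo $N$. For a simple root $\alpha$, let $S$ act on $\bb{R}$ by affine maps as follows. The element $\exp H\in A$ acts by $v\mapsto e^{\alpha(H)}v$, the element $\exp(tE_\alpha)$ acts by $v\mapsto v+t$, and the other positive root groups act trivially. Write the action of $b(x)$ as $v\mapsto e^{h(x)}v+u(x)$. Apply both sides of \eqref{transfer} to $0\in\bb{R}$. For $s=a\in A$ we get
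\begin{equation*}
u(x)=\kappa(x,a)\cdot u(xa).
\end{equation*}
The affine map $\kappa(x,a)$ depends smoothly on $x$ and has linear part $e^{\alpha(\log a)+h(x)-h(xa)}$. So $u$ is smooth by Lemma \ref{scalar}. For $s=\exp E_\alpha$ we get
\begin{equation*}
e^{h(x)}+u(x)=\kappa(x,s)\cdot u(xs),
\end{equation*}
so $h$ is smooth as well. The function $h$ is $\alpha$ applied to the logarithm of the $A$-component of $b$. The simple roots form a basis of $\mf{a}^*$, so $b$ is smooth modulo $N$.

Next order the positive roots $\alpha_1,\ldots,\alpha_k$ by nondecreasing height, and let $N_j$ be the subgroup with Lie algebra $\bigoplus_{i\geq j}\mf{g}_{\alpha_i}$. These subgroups are normal in $S$, with $N_1=N$ and $N_{k+1}=1$. Suppose $b$ is smooth modulo $N_j$. Using a smooth section of $S\to S/N_j$, write $b=b_1b_2$, where $b_1\colon M\to S$ is smooth and $b_2\colon M\to N_j$ is continuous. For $a\in A$ the map
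\begin{equation*}
x\mapsto b_1(x)^{-1}\kappa(x,a)\,b_1(xa)\,a^{-1}=b_2(x)\cdot a\,b_2(xa)^{-1}a^{-1}
\end{equation*}
is smooth and takes values in $N_j$. Let $u$ be the image of $b_2$ in $N_j/N_{j+1}\cong\bb{R}$. Then $u(x)-e^{\alpha_j(\log a)}u(xa)$ is smooth for every $a\in A$. By Lemma \ref{scalar} with $h=0$, the function $u$ is smooth, so $b$ is smooth modulo $N_{j+1}$. After $k$ steps we conclude that $b$ is smooth.

\end{document}
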